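# A short construction of Bufetov functionals for higher rank actions on Heisenberg nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Kim constructed finitely additive measures (Bufetov functionals) on the orbit rectangles of $\mathbb R^d$-actions on Heisenberg nilmanifolds. We give a short proof of his theorem. The measure of a rectangle is the image of its indicator function under the Stone–von Neumann isomorphism. The only analytic point is that this image is continuous, which follows from the Sobolev inequality and a one-variable identity. The same formula gives Kim's limit theorem and, for $d=1$, his deviation estimate. For $d\ge2$ we show that the deviation estimate is false as stated, and we prove a corrected one.

## 1. Introduction

### Previous results

Bufetov [B] showed that ergodic integrals of translation flows are governed by finitely additive measures on orbit segments. Bufetov and Forni [BF] constructed such measures for horocycle flows, and Forni and Kanigowski [FK] for three-dimensional Heisenberg nilflows.

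Kim [K] treats $\mathbb R^d$-actions on the Heisenberg nilmanifold of dimension $2g+1$, for $1\le d\le g$. His main theorem [K, Theorem 1.3] gives a finitely additive measure on rectangles for each irreducible representation and each frame in a Diophantine set $DC$ of full measure. The measure has scaling, invariance and boundedness properties. He deduces a deviation formula (Theorem 1.6) and a limit theorem (Theorem 1.7).

I know of two approaches to such results.

* **Currents.** Kim follows [FK] and Cosentino–Flaminio [CF]. He uses Sobolev bundles of currents, estimates from the cohomological equation, an induction over the faces of a rectangle, and $d$ nested differential equations. Invariance needs a Stokes argument, and full measure comes from the logarithm law of [KM].
* **Theta functions.** Cellarosi–Marklof [CM] ($d=g=1$) and Marklof–Welsh [MW] ($d=g$) define the theta function of a box almost everywhere by a dyadic decomposition. They treat one central character and do not prove Kim's theorem. They use the Shale–Weil representation, automorphy of theta functions, and growth and measure estimates in the cusps. See [GMO] for recent limit laws in this framework.

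### What is new

We prove Kim's main theorem for all $d\le g$, all representations and all frames in $DC$, and we obtain the same functionals.

The argument reverses the usual order. The image of an indicator function already appears in [FK, §7] and [K, §4] as an $L^2$ limit, and it is identified with the functional after the functional has been built. We take it as the definition and prove that it is continuous. The algebraic properties are evident in $L^2$, so they hold at every point.

The construction uses two textbook results: the Stone–von Neumann theorem and the Euclidean Sobolev inequality. Two elementary lattice point counts replace the automorphic estimates and the logarithm law. Siegel reduction is used only to compare our Diophantine condition with Kim's.

Several ideas are borrowed. Identity (7) is a continuous form of the dyadic partition in [CM, §3.1] and [MW, Lemma 5.4]. Following Sobolev constants along the renormalization action goes back to Flaminio–Forni [FF]. Estimate (9) is a crude substitute for Siegel's mean value theorem.

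Sections 5 and 6 treat Kim's two consequences. His Theorem 1.6 asserts a bounded remainder, which is impossible for $d\ge2$ (Proposition 7). Theorem 3 gives a remainder that is sharp up to logarithms. We do not treat the further results in [K, §§5–7].

## 2. Setting and statements

Fix $1\le d\le g$. Constants $C$ depend only on $g$. For $t\in\mathbb R^d$ put $\sigma(t)=t_1+\dots+t_d$. Expressions such as $e^tu$ and $t\le\log T$ are read coordinatewise.

### Frames and rectangles

Let $\omega$ be the standard symplectic form on $\mathbb R^{2g}$. Let $\mathsf H=\mathbb R^{2g}\times\mathbb R$, with product
$$(w,z)(w',z')=(w+w',\,z+z'+\tfrac12\omega(w,w')).$$
Give $M=\mathsf H/(\mathbb Z^{2g}\times\frac12\mathbb Z)$ its invariant probability measure. An element $V$ of the Lie algebra acts by $Vf(m)=\frac{d}{d\tau}f(\exp(\tau V)m)|_{\tau=0}$.

A *frame* $\alpha$ is a symplectic basis $X_1,\dots,X_g,Y_1,\dots,Y_g$ of $\mathbb R^{2g}$. Thus $[X_i,Y_j]=\delta_{ij}Z$, where $Z=(0,1)$. Frames carry the Haar measure of $Sp_{2g}(\mathbb R)$. The moduli space $\mathfrak M_g$ consists of the classes $[\alpha]$ modulo $Sp_{2g}(\mathbb Z)$.

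For $x,y\in\mathbb R^d$ put
$$P_x=\exp\sum_{i\le d}x_iX_i,\qquad Q_y=\exp\sum_{i\le d}y_iY_i .$$
The frame $r_t\alpha$ is obtained by replacing $(X_i,Y_i)$ with $(e^{t_i}X_i,e^{-t_i}Y_i)$ for $i\le d$. These are the conventions of [FK].

A *box* with sides $T\in(0,\infty)^d$ is a set $U=\prod_i[a_i,a_i+T_i]$. A *rectangle* is a parametrized surface
$$\Gamma(y,U,m)=\{Q_yP_xm:x\in U\},$$
counted with multiplicity. It is *standard* if $y=0$. Kim's generalized rectangles are all of this form, because
$$\exp((\eta\cdot x)Z)\,Q_yP_xm=Q_{y-\eta}P_x(Q_\eta m).$$
The edge directions $X_i-y_iZ$ determine $y$. We identify $\Gamma(y,U,m)$ with $\Gamma(y,U-a,P_am)$. If $\hat X=\hat X_1\wedge\dots\wedge\hat X_d$ is formed from the dual frame, then
$$\int_\Gamma f\hat X=\int_Uf(Q_yP_xm)\,dx,\qquad \int_\Gamma|\hat X|=|U|.$$
We write $I_Uf=\int_Uf\circ P_x\,dx$ for the ergodic integral.

### The Diophantine condition

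Let
$$E_\alpha=\Big\{\sum_{j\le g}(x_jX_j+y_jY_j):|x_j|,|y_j|\le1\Big\},\qquad N(\alpha)=\#(E_\alpha\cap\mathbb Z^{2g}).$$
Define
$$\Omega_\alpha(T)=\int_{t\le\log T}e^{\sigma(t)/2}N(r_t\alpha)^{1/2}\,dt,\qquad \ell(\alpha)=\Omega_\alpha(1,\dots,1),\qquad \mathcal D=\{\alpha:\ell(\alpha)<\infty\}.$$
A change of variables gives
$$\Omega_\alpha(T)=(T_1\cdots T_d)^{1/2}\,\ell(r_{\log T}\alpha).\tag{1}$$

The set $E_{r_t\alpha}$ is covered by $C_t$ translates of $\frac12E_\alpha$, with $C_t$ independent of $\alpha$. Each translate contains at most $N(\alpha)$ integer points, as one sees by taking differences. Hence $N(r_t\alpha)\le C_tN(\alpha)$. So $\mathcal D$ is $r_t$-invariant, and $\Omega_\alpha(T)$ is finite for all $\alpha\in\mathcal D$ and all $T$.

Kim's set $DC(L)$ is defined by the same integral as $\ell(\alpha)$, with $\mathrm{Hgt}^{1/4}$ in place of $N^{1/2}$; the integral is required to be at most $L$. Here $\mathrm{Hgt}$ is the Siegel height, recalled in §4, and $DC=\bigcup_LDC(L)$.

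### The Schrödinger model

Let $\mathcal H\subset L^2(M)$ be the space of functions with zero mean along every orbit of the centre. This is the space $L^2_0(M)$ of [K], on which the central characters are nontrivial.

Decompose $\mathcal H$ into irreducible subspaces $H$. Any given irreducible subspace may be taken as a summand. On $H$ we have $Z=i\lambda_H$, with $\lambda_H\in4\pi\mathbb Z\setminus\{0\}$, and each value of $\lambda_H$ occurs finitely often.

A *model* for $\alpha$ is a unitary map $\Theta_\alpha:\bigoplus_HL^2(\mathbb R^g)\to\mathcal H$ under which, on the summand indexed by $H$,
$$X_j=-\partial/\partial u_j,\qquad Y_j=u_jZ,\qquad Z=i\lambda_H .$$
By Stone–von Neumann there is a model sending each summand onto its $H$.

We separate the first $d$ variables and write the domain as $L^2(\mathbb R^d;\mathcal K)$. Here $\mathcal K=\bigoplus_H\mathcal K_H$ and $\mathcal K_H=L^2(\mathbb R^{g-d})$, which is $\mathbb C$ if $d=g$. From now on $u\in\mathbb R^d$. Then
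$$(\Theta_\alpha F)\circ P_x=\Theta_\alpha\big(F(u-x)\big),\qquad(\Theta_\alpha F)\circ Q_y=\Theta_\alpha\big(e^{(y\cdot u)Z}F(u)\big).\tag{2}$$

By the chain rule, any model for $\alpha$ gives a model for $r_t\alpha$:
$$\Theta_{r_t\alpha}F=e^{-\sigma(t)/2}\,\Theta_\alpha\big(F(e^{-t}u)\big).\tag{3}$$
We choose a model preserving the summands for one frame in each $r$-orbit, and define the others by (3).

For $F\in L^1\cap L^2(\mathbb R^d;\mathcal K)$, formula (2) gives
$$I_U\Theta_\alpha F=\Theta_\alpha(1_U*F)=\int_{\mathbb R^d}\Theta_\alpha\big(1_{U+w}\,F(w)\big)\,dw\qquad\text{in }L^2(M).\tag{4}$$

Let $\|f\|_{\alpha,k}^2=\sum_W\|Wf\|_2^2$, where $W$ runs over the words of length at most $k$ in $X_j,Y_j,Z$. This is a norm on the Sobolev space $W^k(M)$. The number $\|\Theta_\alpha F\|_{\alpha,k}$ depends only on $F$, and not on the frame or the model. The same holds for the Laplacian norm used in [K], so the two norms are equivalent on $\mathcal H$, uniformly in $\alpha$.

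For $v\in\mathcal K$ let $|v|_*^2=\sum_W\|Wv\|^2$, where $W$ runs over the words of length at most $g+1$ in $Z$ and $X_j,Y_j$ with $j>d$. For a Schwartz function $\phi$ on $\mathbb R^d$,
$$\|\Theta_\alpha(\phi v)\|_{\alpha,g+1}\le C_\phi|v|_*,\tag{5}$$
where $C_\phi$ is a Schwartz seminorm of $\phi$. Indeed, for $i\le d$ the letter $X_i$ differentiates $\phi$, while $Y_i$ multiplies $\phi$ by $u_i$ and applies $Z$ to $v$. The other letters act only on $v$.

### Results

**Theorem 1 (Kim's main theorem).** *Let $H\subset\mathcal H$ be irreducible. Fix a Schwartz unit vector $v\in\mathcal K_H$, with $v=1$ if $d=g$. For every $\alpha\in\mathcal D$ and every box $U$, the function*
$$b_U=\Theta_\alpha(1_Uv)\in H$$
*is continuous, and $\|b_U\|_2=|U|^{1/2}$. The functional*
$$\hat\beta_H\big(\alpha,\Gamma(y,U,m)\big)=b_U(m)$$
*has the following properties.*

(i) *Additivity. If $\Gamma$ is divided into rectangles $\Gamma_1,\dots,\Gamma_n$ with overlaps of measure zero, then $\hat\beta_H(\alpha,\Gamma)=\sum_j\hat\beta_H(\alpha,\Gamma_j)$.*

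(ii) *Scaling. $\hat\beta_H(r_t\alpha,\Gamma)=e^{-\sigma(t)/2}\hat\beta_H(\alpha,\Gamma)$ for all $t\in\mathbb R^d$.*

(iii) *Invariance. $\hat\beta_H(\alpha,Q_y\Gamma)=\hat\beta_H(\alpha,\Gamma)$ for all $y\in\mathbb R^d$.*

(iv) *Boundedness. If $\Gamma$ has sides $T$, then*
$$|\hat\beta_H(\alpha,\Gamma)|\le C|v|_*\,\ell(r_{\log T}\alpha)\Big(\int_\Gamma|\hat X|\Big)^{1/2}.$$

(v) *Limit formula. Let $\phi\in L^1\cap L^2(\mathbb R^d)$ have integral $1$, and suppose that $\Theta_\alpha(\phi v)\in W^{g+1}(M)$. Put $\xi_t=\Theta_\alpha(e^{\sigma(t)}\phi(e^tu)v)$. Then for every rectangle $\Gamma$,*
$$\hat\beta_H(\alpha,\Gamma)=\lim_{t_1,\dots,t_d\to\infty}\int_\Gamma\xi_t\,\hat X.$$

Properties (i)–(iv) are [K, Theorem 1.3], together with its extension to generalized rectangles [K, Corollary 1.4]. Kim writes the bound as $C(\Gamma)(\int_\Gamma|\hat X|)^{d/2}$. This is (iv) with $C(\Gamma)=C|v|_*\ell(r_{\log T}\alpha)|U|^{(1-d)/2}$.

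Property (v) shows that $\hat\beta_H$ depends only on the current of integration over $\Gamma$. It also identifies $\hat\beta_H$ with Kim's functional; see the end of §3.

**Proposition 2.** *If $[\alpha]\in DC(L)$, then $\ell(\alpha)\le CL$. Moreover, almost every $\alpha$ lies in $\mathcal D$ and satisfies*
$$\Omega_\alpha(T)\le C_\alpha\prod_{i\le d}T_i^{1/2}(1+|\log T_i|)\qquad\text{for all }T.\tag{6}$$

For the two applications put $s=g+3+\lfloor d/2\rfloor$. This is smaller than Kim's threshold $d(d+11)/4+g+1$. For $f=\Theta_\alpha F\in\mathcal H\cap W^s(M)$ define
$$Df=\int_{\mathbb R^d}F(u)\,du\in\mathcal K,\qquad\beta^f_U=\Theta_\alpha(1_U\,Df).$$
The integral converges by (10) below.

The coordinates of $Df$ are $P$-invariant distributions. For $d=g$ there is one coordinate $D^H_\alpha(f)$ for each $H$, and $\beta^f$ is Kim's sum $\sum_HD_\alpha^H(f)\beta_H$. For $d<g$ each $H$ carries infinitely many invariant distributions. That sum must then run over an orthonormal basis of each $\mathcal K_H$, since every coordinate contributes to the leading term in (12).

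**Theorem 3 (deviation).** *Let $\alpha\in\mathcal D$ and $f\in\mathcal H\cap W^s(M)$. Let $U$ have sides $T$, and let $T^{[i]}$ be $T$ with its $i$-th entry replaced by $1$. Then $\beta_U^f$ is continuous, and*
$$\|I_Uf-\beta_U^f\|_\infty\le C\|f\|_{\alpha,s}\sum_{i\le d}\Omega_\alpha(T^{[i]}).$$

For $d=1$ the right side is $C\ell(\alpha)\|f\|_{\alpha,s}$. This is Kim's Theorem 1.6 in its precise form [K, Corollary 3.8], where the constant depends on $L$.

**Theorem 4 (limit laws).** *Let $\alpha$ be any frame. Let all coordinates of $t_n\in\mathbb R^d$ tend to $+\infty$, and put $U_n=e^{t_n}[0,1]^d$. Suppose that $[r_{t_n}\alpha]\to[\alpha_\infty]$ in $\mathfrak M_g$. Then there are a subsequence and a model $\Theta_\infty$ for $\alpha_\infty$ such that, for every $f\in\mathcal H\cap W^s(M)$,*
$$|U_n|^{-1/2}I_{U_n}f\ \longrightarrow\ \Theta_\infty\big(1_{[0,1]^d}\,Df\big)\quad\text{in law}.$$
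*The limit has mean zero and variance $\|Df\|^2$. Its law has compact support if $\alpha_\infty\in\mathcal D$. For almost every $\alpha$ there is such a sequence with $\alpha_\infty=\alpha\in\mathcal D$.*

This is Kim's Theorem 1.7. We read its last sentence as in his precise restatement [K, Theorem 4.6], where compact support is asserted when $\alpha_\infty\in DC$.

Kim assumes that $f$ is not a coboundary. Convergence does not need this. The obstructions to being a coboundary are the invariant distributions [CF, §3], so the assumption says that $Df\neq0$, and it makes the limit nondegenerate.

## 3. Proof of Theorem 1

**Lemma 5.** *For every frame $\alpha$ and every $f\in W^{g+1}(M)$,*
$$\|f\|_\infty\le CN(\alpha)^{1/2}\|f\|_{\alpha,g+1}.$$

*Proof.* Let $A$ be the symplectic matrix taking the standard frame to $\alpha$. It acts on $\mathsf H$ by the measure-preserving automorphism $(w,z)\mapsto(Aw,z)$. Fix $m\in M$, let $B=(-\frac12,\frac12)^{2g}\times(-\frac14,\frac14)$, and define
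$$\pi:B\to M,\qquad \pi(w,z)=(Aw,z)\,m.$$

The map $\pi$ carries the standard right-invariant vector fields to $X_j,Y_j,Z$. The standard fields form a fixed smooth frame on $\overline B$, and $g+1>\frac12\dim B$. The Euclidean Sobolev inequality for $f\circ\pi$ therefore gives
$$|f(m)|^2\le C\sum_{|W|\le g+1}\int_B|(Wf)\circ\pi|^2 .$$

The map $\pi$ preserves volume locally, up to a fixed factor. So it suffices to show that it is at most $N(\alpha)$-to-one. If $\pi(w,z)=\pi(w',z')$, then $A(w-w')\in E_\alpha\cap\mathbb Z^{2g}$. If also $w=w'$, then $z-z'\in\frac12\mathbb Z$, so $z=z'$. ∎

**Lemma 6.** *Let $\Theta_\alpha$ be any model for $\alpha\in\mathcal D$. Let $v\in\mathcal K$ satisfy $|v|_*<\infty$, and let $U$ have sides $T$. Then $\Theta_\alpha(1_Uv)$ is continuous, and*
$$\|\Theta_\alpha(1_Uv)\|_\infty\le C|v|_*\,\Omega_\alpha(T).$$

*Proof.* Fix $\rho\in C_c^\infty(0,1)$ with $\int\rho=1$ and $\rho(1-w)=\rho(w)$. Put $h(w)=w\rho(w)$. For real $u$ and $a<b$,
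$$1_{(a,b)}(u)=\int_{-\infty}^{\log(b-a)}\Big[h\big(e^{-t}(u-a)\big)+h\big(e^{-t}(b-u)\big)\Big]\,dt.\tag{7}$$
Indeed, both terms vanish if $u\notin(a,b)$. Otherwise put $\theta=(u-a)/(b-a)$. The first term integrates to $\int_\theta^1\rho$, and the second to $\int_{1-\theta}^1\rho=\int_0^\theta\rho$.

Multiplying (7) over the $d$ coordinates gives, almost everywhere,
$$1_U(u)=\sum_c\int_{t\le\log T}h_c\big(e^{-t}(u-c)\big)\,dt.$$
Here $c$ runs over the corners of $U$, and $h_c(w)=\prod_ih(\pm w_i)$, with the sign $+$ when $c_i$ is a left endpoint.

The integrand has $L^2$ norm $Ce^{\sigma(t)/2}$, so the integrals converge absolutely in $L^2(\mathbb R^d)$. Multiply by $v$ and apply $\Theta_\alpha$. By (2) and (3),
$$\Theta_\alpha(1_Uv)=\sum_c\int_{t\le\log T}e^{\sigma(t)/2}\,\Theta_{r_t\alpha}(h_cv)\circ P_c\;dt.\tag{8}$$

Now use Lemma 5 and (5) in the frame $r_t\alpha$:
$$\|\Theta_{r_t\alpha}(h_cv)\|_\infty\le CN(r_t\alpha)^{1/2}|v|_* .$$
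The same two estimates in the frame $\alpha$ show that the integrand in (8) is a continuous function of $t$ with values in $C(M)$. So (8) converges absolutely in $C(M)$, with norm at most $C|v|_*\Omega_\alpha(T)$. ∎

*Proof of Theorem 1.* The function $b_U$ is continuous by Lemma 6, and $\|b_U\|_2=|U|^{1/2}$ by unitarity. Identities in $L^2$ between continuous functions hold at every point. In particular, (2) gives $b_{U-a}\circ P_a=b_U$, so $\hat\beta_H$ is well defined.

(i) If $1_U=\sum_j1_{U_j}$ almost everywhere, then $b_U=\sum_jb_{U_j}$.

(ii) In the frame $r_t\alpha$, the rectangle $\Gamma(y,U,m)$ has parameters $(e^ty,e^{-t}U,m)$. By (3),
$$\Theta_{r_t\alpha}(1_{e^{-t}U}\,v)=e^{-\sigma(t)/2}\,b_U.$$

(iii) We have $Q_{y'}\Gamma(y,U,m)=\Gamma(y+y',U,m)$.

(iv) Combine Lemma 6 with (1).

(v) The function $\xi_t=e^{\sigma(t)/2}\Theta_{r_{-t}\alpha}(\phi v)$ lies in $W^{g+1}(M)$, so it is continuous. By (2) and (4),
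$$\int_\Gamma\xi_t\hat X=I_U(\xi_t\circ Q_y)(m)=\int_{\mathbb R^d}e^{\sigma(t)}\phi(e^tw)\,e^{i\lambda_Hy\cdot w}\,b_U(P_wm)\,dw.$$
This is an approximate identity integrated against a bounded continuous function of $w$. It tends to the value at $w=0$, which is $b_U(m)$. ∎

**Remark (this is Kim's functional).** Kim's Lemma 3.5 defines the functional as
$$\lim_{t_1,\dots,t_d\to\infty}e^{-\sigma(t)/2}\,\mathscr B_{r_{-t}\alpha}(\Gamma).$$
Here $\mathscr B_\alpha(\Gamma)$ is the coefficient of the invariant current $D^H_\alpha=\langle D\,\cdot\,,v\rangle$ in the orthogonal projection of $\Gamma$, in a dual Sobolev space defined by the Laplacian. When $d<g$, take $v$ to be an eigenfunction of $\sum_{j>d}(X_j^2+Y_j^2)$.

By the Riesz representation theorem, $\mathscr B_\alpha(\Gamma)=\int_\Gamma f_\alpha\hat X$, where $f_\alpha$ has least Sobolev norm subject to $D_\alpha^H(f_\alpha)=1$. In the model, $f_\alpha=\Theta_\alpha(\phi v)$, with $\phi$ as in (v) and independent of $\alpha$. Passing to $r_{-t}\alpha$ turns $f_\alpha$ into $e^{-\sigma(t)/2}\xi_t$ and multiplies $\hat X$ by $e^{\sigma(t)}$. So Kim's limit is the limit in (v).

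## 4. Proof of Proposition 2

**Full measure.** The compact group $K=Sp_{2g}(\mathbb R)\cap O(2g)\cong U(g)$ acts transitively on each sphere about the origin in $\mathbb R^{2g}$. It also acts on frames, and this action commutes with $r_t$. Give $K$ its Haar probability measure.

Fix $\alpha$, and let $p(x)$ be the measure of $\{k\in K:x\in kE_\alpha\}$. The function $p$ is radial, and $\int p=|E_\alpha|=4^g$. It is nonincreasing in $|x|$, because $E_\alpha$ is convex and contains $0$. So its superlevel sets are balls about $0$.

The number of nonzero integer points in such a ball is at most $C$ times its volume. Integrating over the levels gives
$$\int_KN(k\alpha)\,dk=\sum_{n\in\mathbb Z^{2g}}p(n)\le1+C4^g\qquad\text{for every }\alpha.\tag{9}$$

Put
$$J(\alpha)=\int_{\mathbb R^d}N(r_t\alpha)\prod_i(1+t_i^2)^{-1}\,dt.$$
By (9) and Tonelli's theorem, $\int_KJ(k\alpha)\,dk\le C$ for every $\alpha$. Haar measure on frames is $K$-invariant, so $J$ is finite almost everywhere. By Cauchy–Schwarz,
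$$\Omega_\alpha(T)^2\le J(\alpha)\prod_i\int_{-\infty}^{\log T_i}e^\tau(1+\tau^2)\,d\tau\le3^dJ(\alpha)\prod_iT_i(1+|\log T_i|)^2.$$
This proves (6), and in particular that $\mathcal D$ has full measure.

**Comparison with $DC$.** Let $|\cdot|_\alpha$ be the Euclidean norm in which $\alpha$ is orthonormal. In the coordinates $(q,p)$ of a symplectic basis of $\mathbb Z^{2g}$,
$$|(q,p)|_\alpha^2=(q-Rp)^{\top}S^{-1}(q-Rp)+p^{\top}Sp,$$
where $R+iS$ is a point of the Siegel upper half space. By definition, $\mathrm{Hgt}(\alpha)$ is the maximum of $\det S$ over all such bases.

Siegel reduction gives a basis with $S\ge c_gI$, where $c_g>0$ depends only on $g$ ([S]; see also [MW, Proposition 3.1]). Use this basis.

Points of $E_\alpha$ satisfy $|(q,p)|_\alpha^2\le2g$. This leaves at most $C$ integer values of $p$. For each of them, $q$ lies in an ellipsoid with semi-axes $(2gs_j)^{1/2}$, where the $s_j\ge c_g$ are the eigenvalues of $S$. The ellipsoid contains at most $C\prod_j(1+s_j^{1/2})\le C(\det S)^{1/2}$ integer points.

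Hence $N\le C\,\mathrm{Hgt}^{1/2}$, and so $\ell(\alpha)\le CL$ on $DC(L)$. ∎

This completes the proof of Kim's main theorem.

## 5. Deviation of ergodic integrals

*Proof of Theorem 3.* Write $f=\Theta_\alpha F$. Put $k=\lfloor d/2\rfloor+2$, so that $s=g+1+k$. Since $Y_i=u_iZ$ and $|\lambda_H|\ge1$,
$$\int(1+|u|)^{2k}|F(u)|_*^2\,du\le C\|f\|_{\alpha,s}^2 .$$
As $2k-2>d$, Cauchy–Schwarz gives
$$\int(1+|u|)\,|F(u)|_*\,du\le C\|f\|_{\alpha,s}.\tag{10}$$
In particular $|Df|_*<\infty$, so $\beta_U^f$ is continuous by Lemma 6. By (4),
$$I_Uf-\beta_U^f=\int\Theta_\alpha\big((1_{U+w}-1_U)\,F(w)\big)\,dw.\tag{11}$$

Translate $U$ to $U+w$ one coordinate at a time. This writes $1_{U+w}-1_U$, almost everywhere, as a signed sum of indicators of $2d$ boxes. For each $i$, two of the boxes have $i$-th side $|w_i|$ and their other sides as in $U$.

Cut each of these two boxes into at most $1+|w|$ boxes whose $i$-th side is at most $1$. The function $\Omega_\alpha$ is increasing in each variable. So by Lemma 6 the integrand in (11) has supremum norm at most
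$$C(1+|w|)\,|F(w)|_*\sum_{i\le d}\Omega_\alpha(T^{[i]}).$$
Integrate in $w$ and use (10). ∎

By (6), for almost every $\alpha$ the remainder is at most
$$C_\alpha\|f\|_{\alpha,s}\sum_i\prod_{j\ne i}T_j^{1/2}(1+|\log T_j|).$$
These contributions of the faces cannot be removed.

**Proposition 7.** *Let $d\ge2$. For every frame $\alpha$ and every irreducible $H\subset\mathcal H$, there is a smooth $f\in H$ on which all $P$-invariant distributions vanish, such that*
$$\|I_Uf\|_\infty\ge\prod_{j=2}^d(T_j-1)^{1/2}\qquad\text{for }U=\prod_j[0,T_j]\text{ with all }T_j\ge1.$$

*Proof.* Take $\rho$ as in Lemma 6 and $v$ as in Theorem 1. Put
$$f=X_1\Theta_\alpha\big(\rho(u_1)\cdots\rho(u_d)\,v\big).$$
This is the $X_1$-derivative of a smooth function, so every invariant distribution vanishes on it. By (4) and unitarity,
$$\|I_Uf\|_2=\|\rho-\rho(\cdot-T_1)\|_2\prod_{j\ge2}\|1_{[0,T_j]}*\rho\|_2 .$$
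The first factor equals $\sqrt2\,\|\rho\|_2\ge1$. The function $1_{[0,T_j]}*\rho$ equals $1$ on $[1,T_j]$. Finally, $\|I_Uf\|_\infty\ge\|I_Uf\|_2$. ∎

For this $f$, Kim's sum $\sum_HD^H_\alpha(f)\beta_H$ is zero however the $\beta_H$ are defined, while $I_Uf$ is unbounded as $U$ grows. So [K, Theorem 1.6] fails for $d\ge2$. The constant in [K, Lemma 3.5] depends on the rectangle, and this dependence is dropped in [K, Corollary 3.8].

## 6. Proof of Theorem 4

Formulas (10) and (11) hold for every frame, with (11) read in $L^2$. Put $G=1_{[0,1]^d}\,Df$. By (3), $|U_n|^{-1/2}\beta^f_{U_n}=\Theta_{r_{t_n}\alpha}G$. Hence
$$\big\||U_n|^{-1/2}I_{U_n}f-\Theta_{r_{t_n}\alpha}G\big\|_2\le\int\frac{\|1_{U_n+w}-1_{U_n}\|_2}{|U_n|^{1/2}}\,\|F(w)\|\,dw\longrightarrow0.\tag{12}$$
The convergence is dominated, since the quotient is at most $2$ and tends to $0$ for each $w$.

Choose $\gamma_n\in Sp_{2g}(\mathbb Z)$ such that the frames $\alpha_n=\gamma_n(r_{t_n}\alpha)$ converge to $\alpha_\infty$. Each $\gamma_n$ induces a measure-preserving diffeomorphism of $M$. The map
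$$\Theta_n\Phi=(\Theta_{r_{t_n}\alpha}\Phi)\circ\gamma_n^{-1}$$
is a model for $\alpha_n$.

Let $\Phi$ have finitely many nonzero components, each a Schwartz function. Then $\|\Theta_n\Phi\|_{\alpha_n,1}$ does not depend on $n$. Since the frames converge, the sequence $\Theta_n\Phi$ is bounded in $W^1(M)$. By Rellich's theorem it is precompact in $L^2(M)$.

Apply a diagonal argument to a countable dense set of such $\Phi$. Along a subsequence, the isometries $\Theta_n$ converge strongly to an isometry $\Theta_\infty$. The action of $\mathsf H$ on $L^2(M)$ is jointly continuous, so the intertwining relations for the one-parameter groups pass to the limit. The map $\Theta_\infty$ is onto, because each central character has finite multiplicity. Thus $\Theta_\infty$ is a model for $\alpha_\infty$.

The function $\Theta_{r_{t_n}\alpha}G$ has the same law as $\Theta_nG$, and $\Theta_nG\to\Theta_\infty G$ in $L^2$. Together with (12), this proves convergence in law.

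The limit lies in $\mathcal H$, so it has mean zero. Its variance is $\|G\|^2=\|Df\|^2$. If $\alpha_\infty\in\mathcal D$, the limit is continuous on $M$ by Lemma 6, so its law has compact support.

Finally, $r_{(1,\dots,1)}$ preserves the finite Haar measure of $\mathfrak M_g$. Poincaré recurrence and Proposition 2 give the last assertion. ∎

## References

[B] A. I. Bufetov, *Limit theorems for translation flows*, Ann. of Math. 179 (2014).

[BF] A. I. Bufetov and G. Forni, *Limit theorems for horocycle flows*, Ann. Sci. Éc. Norm. Supér. 47 (2014); arXiv:1104.4502.

[CF] S. Cosentino and L. Flaminio, *Equidistribution for higher-rank Abelian actions on Heisenberg nilmanifolds*, J. Mod. Dyn. 9 (2015); arXiv:1504.06795.

[CM] F. Cellarosi and J. Marklof, *Quadratic Weyl sums, automorphic functions, and invariance principles*, Proc. Lond. Math. Soc. 113 (2016); arXiv:1501.07661.

[FF] L. Flaminio and G. Forni, *Equidistribution of nilflows and applications to theta sums*, Ergodic Theory Dynam. Systems 26 (2006).

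[FK] G. Forni and A. Kanigowski, *Time-changes of Heisenberg nilflows*, Astérisque 416 (2020); arXiv:1711.05543.

[GMO] J. Griffin, J. Marklof and T. Osman, *Limit laws for Siegel theta sums*, arXiv:2611.34514.

[K] M. Kim, *Limit theorems for higher rank actions on Heisenberg nilmanifolds*, arXiv:2007.03803.

[KM] D. Kleinbock and G. Margulis, *Logarithm laws for flows on homogeneous spaces*, Invent. Math. 138 (1999).

[MW] J. Marklof and M. Welsh, *Bounds for theta sums in higher rank I*, arXiv:2108.01040.

[S] C. L. Siegel, *Symplectic geometry*, Amer. J. Math. 65 (1943).
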